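# Decomposition numbers for RoCK blocks of KLR algebras in type $C^{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the graded decomposition matrices of RoCK blocks of level-1 cyclotomic KLR algebras of type $C^{(1)}_\ell$, over any field, in terms of decomposition numbers for Schur algebras and for level-2 algebras of type $A^{(1)}_{\ell-1}$. The main step is an isomorphism between the level-2 algebras and idempotent truncations of blocks in type $C^{(1)}_\ell$, up to a matrix factor. In characteristic zero we deduce that the analogue of Ariki's theorem holds for these RoCK blocks.

## 1. Introduction

This paper concerns the *decomposition number problem* for cyclotomic Khovanov–Lauda–Rouquier (KLR) algebras. In type $A^{(1)}$ these algebras are graded versions of cyclotomic Hecke algebras [BK1]. In characteristic zero their decomposition numbers are canonical basis coefficients, by Ariki's theorem [A] and its graded form [BK2]. Much less is known when the Cartan matrix is not symmetric.

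Type $C^{(1)}_\ell$ is a natural case to consider, because it has a theory of Specht modules. These were introduced by Ariki, Park and Speyer [APS], who raised the problem of identifying the simple modules in terms of the Fock space. Cellular bases were constructed by Evseev and Mathas [EM] and by Mathas and Tubbenhauer [MT]. However, computations announced by Chung, Mathas and Speyer show that Ariki's theorem fails in this type, even at level 1. As far as we know, complete decomposition matrices have been found only in small rank, in small defect [CH], and in the limiting type $C_\infty$. In the last case Bowman, Muth, Speyer and Sutton [BMSS] prove that the level-1 algebras are Morita equivalent to level-2 algebras of type $A_\infty$. Their theorem is the closest earlier result to ours.

For symmetric groups, the best understood blocks of large defect are the *RoCK blocks*. Their decomposition numbers are given by Littlewood–Richardson coefficients, together with decomposition numbers for Schur algebras when the defect group is non-abelian [CT, LM, T]. There are related results for Ariki–Koike algebras [L, MNSS] and for double covers of symmetric groups [FKM]. Webster [W] defined RoCK blocks in every affine type, and Lin and Qin [LQ] have recently described them on the abacus in type $C^{(1)}_\ell$.

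Here we solve the decomposition number problem for RoCK blocks of type $C^{(1)}_\ell$ at level 1, by reducing it to type $A$. There is no restriction on $\ell$, the fundamental weight, the defect or the field. Cutting an abacus with $2\ell$ runners in half turns a partition into a bipartition. We show that when the two halves are *separated*, a truncation of the block is a matrix algebra over a level-2 block of type $A^{(1)}_{\ell-1}$ (Theorem 4.1). Unlike in type $C_\infty$, this truncation usually kills some simple modules. In a RoCK block we find the missing modules using the imaginary Schur–Weyl duality of Kleshchev and Muth [KM]. This gives our main result (Theorem 7.1), a formula for the whole graded decomposition matrix.

In characteristic zero every ingredient of the formula is known, and the decomposition numbers turn out to be canonical basis coefficients (Corollary 7.2). So every level-1 block in type $C^{(1)}_\ell$ is derived equivalent to one in which Ariki's theorem holds. In positive characteristic the type $A$ ingredients are not known in general.

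Two of our abacus arguments (Lemma 3.2 and Proposition 5.2) adapt techniques used by Fayers [F] to compare canonical bases in types $A^{(1)}$ and $A^{(2)}$. One is to replace a Chevalley generator with a string of generators which carries a bead across several runners. The other is to obtain a Pieri rule from a product of divided powers. Since canonical bases do not control decomposition numbers in type $C$, we have to compare the algebras themselves, and for this we use the deformations of [EM].

## 2. Background

Throughout the paper we fix $\ell\ge2$, an integer $\kappa\in\{0,\dots,\ell\}$ and a field $\mathbb F$.

### 2.1. Root systems

Let $\alpha_0,\dots,\alpha_\ell$ be the simple roots of type $C^{(1)}_\ell$. We normalise so that $(\alpha_i,\alpha_i)=2d_i$, where $d_0=d_\ell=2$ and $d_i=1$ otherwise. The null root is $\delta=\alpha_0+2\alpha_1+\dots+2\alpha_{\ell-1}+\alpha_\ell$. The roots
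$$\beta_0=\alpha_0+\alpha_1+\dots+\alpha_\ell,\qquad \beta_j=\alpha_j\quad(1\le j<\ell)$$
have sum $\delta$, and their Gram matrix is the Cartan matrix of type $A^{(1)}_{\ell-1}$. We use them as the simple roots in that type.

### 2.2. Partitions and the abacus

We write $\lambda'$ for the conjugate of a partition $\lambda$. Given an integer $s$ called the *charge*, the node $(r,c)$ lies on *diagonal* $s+c-r$. We display $\lambda$ by placing beads at the positions $\lambda_r+s-r$ for $r\ge1$. The remaining integers are *gaps*. Adding a node on diagonal $b$ moves a bead from position $b-1$ to position $b$.

In type $C^{(1)}_\ell$ we use charge $\kappa$. Diagonal $b$ has *residue* $i\in\{0,\dots,\ell\}$ if $b\equiv\pm i\pmod{2\ell}$, and its nodes are then called $i$-nodes. The *content* $\operatorname{cont}\lambda$ is the sum of the simple roots labelled by the residues of the nodes of $\lambda$.

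For $0\le j<2\ell$, position $2\ell k+j$ lies in *row* $k$ on *runner* $j$ of the abacus, with rows increasing down the page. We write $\lambda(j)$ for the partition whose $r$th part is the number of gaps above the $r$th lowest bead on runner $j$.

### 2.3. KLR algebras

We refer to [EM] for the presentation of the KLR algebra $\mathcal R_\alpha$. It has generators $y_k$, $\psi_k$ and idempotents $1_{\mathbf i}$, where $\mathbf i$ runs over words of content $\alpha$. It depends on polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$, with $Q_{ii}=0$, and with $Q_{ij}=1$ for distinct non-adjacent vertices. Our conventions are fixed by the relations
$$(y_{k+1}\psi_k-\psi_ky_k)1_{\mathbf i}=\delta_{i_k,i_{k+1}}1_{\mathbf i},\qquad \psi_k^21_{\mathbf i}=Q_{i_k,i_{k+1}}(y_k,y_{k+1})1_{\mathbf i}.$$
A cyclotomic quotient is defined by further relations $W_{i_1}(y_1)1_{\mathbf i}=0$. We refer to such a quotient as a *block*.

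Modules over $\mathbb F$ are finite-dimensional and graded. We write $[N]$ for the class of $N$ in the Grothendieck group, and $[N:D]\in\mathbb N_0[q,q^{-1}]$ for a graded composition multiplicity. The *character* of $N$ is $\sum_{\mathbf i}(\dim_q1_{\mathbf i}N)\mathbf i$, and the words occurring in it are the *words of $N$*.

We use the following facts from [KL]. The character of $N$ determines $[N]$. Every simple module has a unique shift whose character is invariant under $q\mapsto q^{-1}$; we label simple modules by this shift. The words of an induction product $M\circ N$, counted with multiplicity, are the shuffles of the words of $M$ with the words of $N$.

We also use the fact that the number of simple modules in a block is the corresponding weight multiplicity in the irreducible highest-weight module [KK].

### 2.4. Content systems

Let $\mathcal O=\mathbb Z[x]$ with $x$ in degree 2, and let $\mathbb K=\mathbb Q(x)$. Consider a cyclotomic KLR algebra $R^{\mathcal O}$ over $\mathcal O$ of type $A^{(1)}$ or $C^{(1)}$, together with multipartitions of the appropriate level. A *content system* assigns a residue and a homogeneous *eigenvalue* $z(b)\in\mathcal O$ to each diagonal $b$ of each component, and hence to each node, subject to three conditions.

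- $W_i(u)=\prod(u-z(\mathfrak a))$, taking the product over the addable $i$-nodes $\mathfrak a$ of the empty multipartition.
- If $b$ has residue $i$, then the residues of the two neighbouring diagonals are the vertices $j$ adjacent to $i$. Moreover $Q_{ij}(z(b),v)=\pm\prod(z(b')-v)$, taking the product over the neighbouring diagonals $b'$ of residue $j$.
- No two diagonals have both the same residue and the same eigenvalue.

For nodes $\mathfrak a,\mathfrak b$ on different diagonals with residues $i,j$, set
$$Q(\mathfrak a,\mathfrak b)=\begin{cases}Q_{ij}(z(\mathfrak a),z(\mathfrak b))&\text{if }i\ne j,\\ -(z(\mathfrak a)-z(\mathfrak b))^{-2}&\text{if }i=j.\end{cases}$$

We regard a standard tableau $t$ as a sequence $\mathfrak t_1,\mathfrak t_2,\dots$ of nodes added in turn, and write $\operatorname{res}t$ for its word of residues. A node is *below* another if it lies in a later component, or on a smaller diagonal of the same component. Define
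$$\gamma_t=\prod_k\frac{\prod_{\mathfrak a}(z(\mathfrak t_k)-z(\mathfrak a))}{\prod_{\mathfrak r}(z(\mathfrak t_k)-z(\mathfrak r))}.$$
Here $\mathfrak a$ and $\mathfrak r$ run over the addable and removable nodes of $\{\mathfrak t_1,\dots,\mathfrak t_k\}$ which lie below $\mathfrak t_k$ and have the same residue as $\mathfrak t_k$. The usual degree $\deg t$ is the exponent of $x$ in $\gamma_t$.

**Theorem 2.1** ([EM, §§3–4]). *Suppose $R^{\mathcal O}$ has a content system.*

1. *The algebra $R^{\mathbb K}$ is split semisimple, with one simple module $V^\lambda$ for each multipartition $\lambda$ of the given content. This module has a basis $\{v_t\}$ indexed by standard $\lambda$-tableaux, with $1_{\operatorname{res}t}v_t=v_t$, $y_kv_t=z(\mathfrak t_k)v_t$ and*
$$\psi_kv_t=\phi_kv_t+\frac{\delta_{\operatorname{res}\mathfrak t_k,\operatorname{res}\mathfrak t_{k+1}}}{z(\mathfrak t_{k+1})-z(\mathfrak t_k)}\,v_t.$$
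*The operators $\phi_k$ satisfy the braid relations. If $s_kt$ is standard, then $\phi_kv_t\in\mathbb Kv_{s_kt}$ and $\phi_k^2v_t=Q(\mathfrak t_k,\mathfrak t_{k+1})v_t$; otherwise $\phi_kv_t=0$. Conversely, any operators with these properties define a module isomorphic to $V^\lambda$.*

2. *$R^{\mathcal O}$ is $\mathcal O$-free with a graded cellular basis $\{\psi_{st}\}$. This is related by a unitriangular matrix to a basis $\{f_{st}\}$ of $R^{\mathbb K}$ satisfying $f_{st}f_{uv}=\pm\delta_{tu}\gamma_tf_{sv}$. Both $\psi_{st}$ and $f_{st}$ lie in $1_{\operatorname{res}s}R^{\mathbb K}1_{\operatorname{res}t}$.*

3. *Specialising to $\mathbb F$ with $x=0$, the cell module (or Specht module) $S^\lambda$ has character $\sum_tq^{\deg t}\operatorname{res}t$, summing over standard $\lambda$-tableaux.*

### 2.5. The algebras in type $C^{(1)}_\ell$

We define $R^{\mathcal O}_\alpha$ using the polynomials
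$$Q_{01}=(v-x)^2-u,\qquad Q_{i,i+1}=v-u-x\quad(1\le i\le\ell-2),\qquad Q_{\ell-1,\ell}=v-(u+x)^2$$
and the following level-1 content system. Write $u_b=(b+1)x$, and let
$$z(b)=\begin{cases}u_b^2&\text{if }b\equiv0,\ell\pmod{2\ell},\\ u_b&\text{if }b\equiv1,\dots,\ell-1\pmod{2\ell},\\ -u_b&\text{otherwise.}\end{cases}$$
The first condition for a content system defines the $W_i$, and the second is immediate. The third holds because $u_a+u_b\ne0$ when $2\ell$ divides $a+b$.

Specialising to $\mathbb F$ gives the usual block $R_\alpha$ of the cyclotomic KLR algebra with highest weight $\Lambda_\kappa$. The choice of signs in the $Q_{ij}$ does not affect its isomorphism type.

## 3. Separated partitions

### 3.1. Cutting the abacus in half

Call runners $0,\dots,\ell-1$ the *left* runners, and the others the *right* runners. Taken alone, the left runners form an $\ell$-runner abacus, which displays a partition $\lambda^-$ with some charge $\kappa^-$. The right runners similarly give $\lambda^+$ and $\kappa^+$, with $\kappa^-+\kappa^+=\kappa$. We write $\bar\lambda=(\lambda^+,\lambda^-)$.

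For $0\le j<\ell$ and $k\in\mathbb Z$ we make the following assignments.

- Diagonal $\ell k+j$ of $\lambda^-$ has residue $j$ and eigenvalue $u_{2\ell k+j}$.
- Diagonal $\ell k-j$ of $\lambda^+$ has residue $j$ and eigenvalue $-u_{2\ell k-j}$.

This is a level-2 content system of type $A^{(1)}_{\ell-1}$ for the polynomials
$$Q^A_{j,j+1}=v-u-x\quad(0\le j\le\ell-2),\qquad Q^A_{0,\ell-1}=v-u+(\ell+1)x.$$
When $\ell=2$, we take $Q^A_{01}$ to be the product of these two expressions.

We write $A^{\mathcal O}_\beta$ for the resulting algebra of content $\beta$. Its specialisation $A_\beta$ is the usual block of type $A^{(1)}_{\ell-1}$ with highest weight $\omega=\Lambda^A_{\kappa^-}+\Lambda^A_{-\kappa^+}$, reading subscripts modulo $\ell$. Residues run backwards in the first component. So if we forget the grading, $S^{\bar\lambda}$ has the same composition factors as the usual Specht module labelled by $((\lambda^+)',\lambda^-)$.

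Adding a $j$-node to $\bar\lambda$ moves one bead, and so adds a rim hook to $\lambda$. We call this hook the *strip* of the node. For $j\neq0$ the strip is a single node with the same residue and eigenvalue. For a 0-node on diagonal $\ell k$ of $\lambda^\pm$, the strip consists of nodes $\mathfrak a_0,\dots,\mathfrak a_\ell$, with $\mathfrak a_i$ on diagonal $2\ell k\pm i$. If the 0-node has eigenvalue $Y$, then
$$\operatorname{res}\mathfrak a_i=i,\qquad z(\mathfrak a_i)=(ix-Y)^{d_i}.\tag{3.1}$$

**Lemma 3.1.** *Suppose $\alpha$ is the content of a partition. All partitions of content $\alpha$ modulo $\sum_j\mathbb Z\beta_j$ have the same charges $\kappa^\pm$. Let $\rho$ be the partition with these charges and $\bar\rho=(\varnothing,\varnothing)$, and let $\beta=\alpha-\operatorname{cont}\rho$. Then $\lambda\mapsto\bar\lambda$ is a bijection from partitions of content $\alpha$ to bipartitions of content $\beta$.*

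**Proof.** Adding a 0-node to $\lambda$ lowers $\kappa^+$ by 1, adding an $\ell$-node raises it by 1, and other nodes do not affect it. So $\kappa^+$ is determined by the difference between the coefficients of $\alpha_0$ and $\alpha_\ell$ in $\operatorname{cont}\lambda$. The strip of a $j$-node has content $\beta_j$, so $\operatorname{cont}\lambda=\operatorname{cont}\rho+\operatorname{cont}\bar\lambda$. ∎

We keep the notation $\rho,\beta$ from now on, and write $R_\rho$ for $R_{\operatorname{cont}\rho}$. Since $\rho$ is the only partition with its content, $R_\rho$ is a matrix algebra with simple module $S^\rho$.

### 3.2. Comparing tableaux

Say that $\lambda$ is *separated* if every bead on a left runner lies in an earlier row than every gap on a right runner. This property is preserved when a node is removed from $\bar\lambda$. Say that $\alpha$ is separated if every partition of content $\alpha$ is.

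Given a word $\mathbf j$ in $0,\dots,\ell-1$, let $\hat{\mathbf j}$ be obtained by replacing each 0 with the segment $0,1,\dots,\ell$. A word of content $\alpha$ is *admissible* if it has the form $\mathbf i\hat{\mathbf j}$ with $\mathbf i$ of content $\operatorname{cont}\rho$. A standard tableau $t$ is admissible if $\operatorname{res}t$ is.

**Lemma 3.2.** *Suppose $\lambda$ is separated. Admissible $\lambda$-tableaux $t$ correspond bijectively to pairs $(t^\rho,\bar t)$ of standard tableaux of shapes $\rho$ and $\bar\lambda$. The tableau $t$ consists of $t^\rho$ followed by the strips of the nodes of $\bar t$, each in increasing order of residue.*

**Proof.** By induction it suffices to consider the last letter $j$ of $\mathbf j$. For $j\ne0$, the removable $j$-nodes of $\lambda$ and $\bar\lambda$ correspond.

For $j=0$, suppose we remove nodes of residues $\ell,\ell-1,\dots,0$ from $\lambda$ in turn. The first step moves a bead from runner $\ell$ to runner $\ell-1$ in some row $k$, creating a new left bead and a new right gap. The next $\ell-1$ steps move beads within half-rows. The last step requires a left bead in some row $k'$ and a right gap in row $k'-1$. Since $\lambda$ is separated, there are only two possibilities.

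- We have $k'=k$, and $\lambda$ has a right gap in row $k-1$. Then the new bead is alone in its half-row, and all $\ell-1$ intermediate steps are needed to carry it to runner 0.
- We have $k'=k+1$, and $\lambda$ has a left bead in row $k+1$. Then the new gap is alone in its half-row, and all the intermediate steps are needed to carry it to runner $2\ell-1$.

So the nodes removed form the strip of a removable 0-node of $\lambda^+$ or $\lambda^-$ respectively.

Conversely, take a removable 0-node of $\bar\lambda$. Because $\lambda$ is separated, the half-row which its bead jumps over is empty if the node is in $\lambda^+$, and full if it is in $\lambda^-$. So its strip can be removed in the required order. ∎

**Proposition 3.3.** *In the setting of Lemma 3.2, $\gamma_t=\pm\gamma_{t^\rho}\gamma_{\bar t}$. In particular, $\deg t=\deg t^\rho+\deg\bar t$.*

**Proof.** Let $n_b$ be 1 if position $b$ holds a bead, and 0 otherwise. Then $\epsilon_b=n_{b-1}-n_b$ is $1$ if there is an addable node on diagonal $b$, is $-1$ if there is a removable node, and is $0$ otherwise. So a node on diagonal $a$, of any residue, contributes
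$$\pm\prod_{b<a,\ b\equiv a}(u_a-u_b)^{\epsilon_b}\prod_{b<a,\ b\equiv-a}(u_a+u_b)^{\epsilon_b}\tag{3.2}$$
to $\gamma_t$, where congruences are modulo $2\ell$. We compare the contribution of a node $\mathfrak n$ of $\bar t$ with that of its strip.

First suppose $\mathfrak n$ has non-zero residue. The first product in (3.2) accounts for the nodes below $\mathfrak n$ in its own component. If $\mathfrak n\in\lambda^-$, the second product is trivial, since there are no right gaps in earlier rows. If $\mathfrak n\in\lambda^+$, all left beads lie in earlier rows, so the second product accounts for the whole of the second component.

Now suppose $\mathfrak n$ is a 0-node on diagonal $\ell k$, and let $n_b$ refer to the abacus just before its strip is added. Put
$$\epsilon^+_m=n_{2\ell m-1}-n_{2\ell m+\ell},\qquad \epsilon^-_m=n_{2\ell m-\ell-1}-n_{2\ell m}.$$
These integers record the addable and removable 0-nodes in the two components.

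If $\mathfrak n\in\lambda^+$, we multiply (3.2) over $a=2\ell k+i$ for $0\le i\le\ell$. The exponents for $b=2\ell m\pm i$ with $m<k$ telescope to give
$$\prod_{m<k}(u_{2\ell k}-u_{2\ell m})^{\epsilon^+_m}(u_{2\ell k}+u_{2\ell m})^{\epsilon^-_m}.$$
The left runners are empty from row $k-1$ onwards, so up to sign this is the contribution of $\mathfrak n$ to $\gamma_{\bar t}$. The only other terms have $b=2\ell k-i$ with $i\ge1$, and each is a power of $2u_{2\ell k}$. Position $2\ell k-1$ has already been vacated at these steps, so the total exponent is $n_{2\ell k-\ell-1}-0=0$.

If $\mathfrak n\in\lambda^-$, we multiply over $a=2\ell k-i$. The first products give $\prod_{m<k}(u_{2\ell k}-u_{2\ell m})^{\epsilon^-_m}$, which is the contribution of $\mathfrak n$. In the second products, $u_{2\ell k}+u_{2\ell m}$ has exponent $\epsilon^+_m=0$ for $m<k-1$. For $m=k-1$ the term with $i=\ell$ is absent, and the exponent is $n_{2\ell m-1}-n_{2\ell m+\ell-1}=1-1=0$. No terms with $m\ge k$ occur. ∎

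## 4. Comparing blocks in types $C^{(1)}_\ell$ and $A^{(1)}_{\ell-1}$

Let $e$ be the sum of the idempotents $1_{\mathbf i}$ over all admissible words of content $\alpha$.

**Theorem 4.1.** *Suppose $\alpha$ is separated. There is an isomorphism of graded algebras*
$$R_\rho\otimes A_\beta\cong eR_\alpha e,$$
*under which $[eS^\lambda]=[S^\rho\boxtimes S^{\bar\lambda}]$ for every partition $\lambda$ of content $\alpha$.*

Every level-2 block of type $A^{(1)}_{\ell-1}$ arises here. Indeed, we can choose $\kappa$ and the residue of $\kappa^-$ to give any $\omega$, and for fixed $\beta$ the content $\alpha$ is separated once $\kappa^+-\kappa^-$ is large.

We construct the isomorphism over $\mathcal O$. For a word $\mathbf j$ of content $\beta$, let $e_{\mathbf j}=\sum_{\mathbf i}1_{\mathbf i\hat{\mathbf j}}$. Each letter $j_r$ gives a segment of $1$ or $\ell+1$ consecutive positions in $\mathbf i\hat{\mathbf j}$. Suppose this segment starts at position $p$. Let $w$ be the permutation which exchanges the $r$th and $(r+1)$th segments, preserving the order within each. Define
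$$Y_re_{\mathbf j}=\begin{cases}(x-y_{p+1})e_{\mathbf j}&\text{if }j_r=0,\\ y_pe_{\mathbf j}&\text{otherwise,}\end{cases}\qquad
\Psi_re_{\mathbf j}=\begin{cases}(-1)^{\ell-1}\psi_we_{\mathbf j}&\text{if }j_r=j_{r+1}=0,\\ \psi_we_{\mathbf j}&\text{otherwise.}\end{cases}$$
To form $\psi_w$, we use the reduced expression which moves the letters of the second segment past the first segment one at a time.

**Proposition 4.2.** *Suppose $\lambda$ is separated, and fix a standard $\rho$-tableau $s$. The elements $e_{\mathbf j},Y_r,\Psi_r$ act on the span of the $v_t$ with $t$ admissible and $t^\rho=s$ as the generators of $A^{\mathbb K}_\beta$ act on $V^{\bar\lambda}$.*

**Proof.** We check the conditions in Theorem 2.1(1). The elements $e_{\mathbf j}$ and $Y_r$ act correctly, by Lemma 3.2 and (3.1).

The vector $\Psi_rv_t$ involves only admissible tableaux which agree with $t$ outside the two segments. By Lemma 3.2 these are $t$ and, if $s_r\bar t$ is standard, $wt$. Expanding each factor of $\psi_w$ by Theorem 2.1(1), we get
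$$\Psi_rv_t=\Phi_rv_t+a_tv_t,\qquad \Phi_rv_t=\pm\phi_wv_t,$$
with the sign as in the definition of $\Psi_r$. Here $a_t=0$ unless $j_r=j_{r+1}$. The operators $\Phi_r$ satisfy the braid relations: the two sides of each relation give reduced expressions for the same permutation, with the same sign.

It remains to find $\Phi_r^2v_t$ and $a_t$ when $s_r\bar t$ is standard. (This is automatic if $j_r=j_{r+1}$.) The diagonals of the two strips are then neither equal nor adjacent; for nodes in different components this follows from separation. So every shuffle of the two strips gives a standard tableau. Hence $\Phi_r^2$ acts on $v_t$ as $\prod Q(\mathfrak a,\mathfrak b)$, where $\mathfrak a$ runs over one strip and $\mathfrak b$ over the other. If $j_r$ and $j_{r+1}$ are both non-zero, there is nothing more to check.

Suppose one strip is $\mathfrak a_0,\dots,\mathfrak a_\ell$ as in (3.1), and the other is a single $j$-node $\mathfrak b$ with eigenvalue $Y'$. Put $\Delta=z(\mathfrak a_j)-Y'$. Then $Q(\mathfrak a_j,\mathfrak b)=-\Delta^{-2}$, and
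$$Q(\mathfrak a_{j-1},\mathfrak b)=\begin{cases}-\Delta(Y'-Y-x)&\text{if }j=1,\\-\Delta&\text{otherwise,}\end{cases}$$
$$Q(\mathfrak a_{j+1},\mathfrak b)=\begin{cases}\Delta(Y'-Y+(\ell+1)x)&\text{if }j=\ell-1,\\ \Delta&\text{otherwise.}\end{cases}$$
All other factors equal 1, so the product is $Q^A_{0j}(Y,Y')$, as required.

Finally suppose the strips are $\mathfrak a_0,\dots,\mathfrak a_\ell$ followed by $\mathfrak b_0,\dots,\mathfrak b_\ell$, coming from 0-nodes with eigenvalues $Y$ and $Y'$. Put $\Delta_i=z(\mathfrak a_i)-z(\mathfrak b_i)$, so that $\Delta_1=Y'-Y$. By (3.1), the values $Q(\mathfrak b_i,\mathfrak a_{i+1})$ for $i=0,\dots,\ell-1$ are $\Delta_0,\Delta_2,\dots,\Delta_\ell$. The values $Q(\mathfrak a_i,\mathfrak b_{i+1})$ are their negatives. Since $Q(\mathfrak a_i,\mathfrak b_i)=-\Delta_i^{-2}$, we obtain $\Phi_r^2v_t=-\Delta_1^{-2}v_t$.

To find $a_t$, apply $\psi_w$ in stages $i=0,\dots,\ell$, one for each letter of the second segment. We claim that only one term in the expansion returns to $t$, and that at the start of stage $i$ this term has the nodes in the order
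$$\mathfrak a_0,\dots,\mathfrak a_{i-1},\ \mathfrak b_0,\dots,\mathfrak b_{i-1},\ \mathfrak a_i,\dots,\mathfrak a_\ell,\ \mathfrak b_i,\dots,\mathfrak b_\ell.$$
In stage $i$ the node $\mathfrak b_i$ must pass $\mathfrak a_\ell,\dots,\mathfrak a_{i+1}$, since their residues differ from $i$. It then meets $\mathfrak a_i$. Whichever of these two nodes ends up first must pass $\mathfrak b_{i-1},\dots,\mathfrak b_0$, and never moves again. So to return to $t$ we must choose the diagonal term $-\Delta_i^{-1}$ when they meet. This proves the claim by induction.

In this term the operators $\phi_k$ exchange $\mathfrak b_i$ with $\mathfrak a_j$ exactly twice for each $i<j$, and exchange no other pairs. A word for the identity permutation can be reduced to the empty word by braid moves and deletions of squares. So the product of these operators acts as $\prod_{i<j}Q(\mathfrak b_i,\mathfrak a_j)$. Therefore
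$$a_t=(-1)^{\ell-1}\frac{\Delta_0\Delta_2\cdots\Delta_\ell}{(-1)^{\ell+1}\Delta_0\Delta_1\cdots\Delta_\ell}=\frac1{Y'-Y}.\qquad∎$$

**Proof of Theorem 4.1.** The algebra $eR^{\mathcal O}_\alpha e$ acts faithfully on $\bigoplus_\lambda eV^\lambda$. So by Proposition 4.2 the elements $e_{\mathbf j},Y_r,\Psi_r$ satisfy the relations of $A^{\mathcal O}_\beta$. They have the correct degrees, and they commute with $R^{\mathcal O}_\rho$ acting in the first $|\rho|$ positions. This gives a graded homomorphism
$$\theta:R^{\mathcal O}_\rho\otimes A^{\mathcal O}_\beta\longrightarrow eR^{\mathcal O}_\alpha e,$$
under which $eV^\lambda\cong V^\rho\boxtimes V^{\bar\lambda}$. By Lemma 3.1, $\theta$ becomes an isomorphism over $\mathbb K$.

Give each side the bilinear form $(a,b)\mapsto\chi(ab)$, where $\chi$ is the sum of the traces on the simple modules over $\mathbb K$. Then $\theta$ preserves the forms. The codomain has a basis consisting of the $\psi_{st}$ with $s,t$ admissible of the same shape. By Theorem 2.1(2), its Gram determinant is $\pm\prod_{s,t}\gamma_s\gamma_t$. In the same way, the Gram determinant of the domain is $\pm\prod_{s,t}\gamma_{s^\rho}\gamma_{\bar s}\gamma_{t^\rho}\gamma_{\bar t}$.

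These determinants are non-zero, and they agree up to sign by Proposition 3.3. So $\det\theta=\pm1$, and $\theta$ is an isomorphism over $\mathcal O$. Now we specialise to $\mathbb F$. The statement about Specht modules follows by comparing characters, using Lemma 3.2 and Proposition 3.3. ∎

For separated $\alpha$, we define an exact functor $T$ from $R_\alpha$-modules to $A_\beta$-modules by $eN\cong S^\rho\boxtimes TN$. It sends simple modules to simple modules or zero, and $[TS^\lambda]=[S^{\bar\lambda}]$.

## 5. Rouquier blocks

### 5.1. Rouquier contents

Say that a partition is *Rouquier* if, for $1\le j<2\ell$, every bead on runner $j-1$ lies in an earlier row than every gap on runner $j$. The same then holds with $j-1$ replaced by any $j'<j$. So a Rouquier partition is separated, and each row of its abacus consists of gaps followed by beads. A content $\alpha$ is Rouquier if every partition of content $\alpha$ is.

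**Lemma 5.1.**

1. *If $\alpha$ is Rouquier, then so is $\alpha-\delta$.*
2. *Every Weyl group orbit of weights of $V(\Lambda_\kappa)$ contains a weight $\Lambda_\kappa-\alpha$ with $\alpha$ Rouquier.*

**Proof.** (1) Suppose a partition of content $\alpha-\delta$ fails the condition for $j$. Moving the lowest bead on runner $j-1$ down one row gives a partition of content $\alpha$ which also fails it.

(2) The simple reflection labelled $i$ acts on partitions by exchanging positions $b-1$ and $b$ for every $b$ of residue $i$. This is compatible with its action on weights. For any integers $n_0,\dots,n_{\ell-1}$, there is a translation in the Weyl group which moves runner $j$ up $n_j$ rows and runner $2\ell-1-j$ down $n_j$ rows, for each $j$. Taking $n_0\gg\dots\gg n_{\ell-1}\gg0$ makes any finite set of partitions Rouquier. ∎

This lets us restrict attention to Rouquier contents. In Webster's description [W], the Scopes classes in an orbit come from the chambers of a finite hyperplane arrangement. The RoCK classes come from the chambers which contain all points sufficiently deep in some Weyl chamber. If we precede the translation in the above proof by an element of the finite Weyl group, we can reach any Weyl chamber. So every RoCK class contains a Rouquier content (compare [LQ, Theorem 10.16]). A Scopes equivalence is a Morita equivalence given by a divided power functor, and by Theorem 2.1(3) it matches the classes of Specht modules. It therefore preserves graded decomposition matrices.

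### 5.2. A Pieri rule

For $r\ge1$ define
$$\mathbf g^{(r)}=0^r\,1^{2r}\cdots(\ell-1)^{2r}\,\ell^r,\qquad \langle r\rangle=([r]^!_{q^2})^2([2r]^!_q)^{\ell-1},$$
where exponents in a word indicate repeated letters, and $[r]^!_q$ is the balanced quantum factorial. For a composition $\nu$ with positive parts, let $\mathbf g^\nu=\mathbf g^{(\nu_1)}\mathbf g^{(\nu_2)}\cdots$ and $\langle\nu\rangle=\prod_i\langle\nu_i\rangle$. For a module $N$, let $E_\nu N$ be the sum of the spaces $1_{\mathbf i}N$ for which $\mathbf i$ ends in $\mathbf g^\nu$. This gives an exact functor from $R_\alpha$-modules to $R_{\alpha-|\nu|\delta}$-modules.

Write $\xi\sim\lambda$ if $\lambda$ can be obtained from $\xi$ by moving beads along runners $\ell-1$ and $\ell$ only.

**Proposition 5.2.** *Suppose $\alpha$ is Rouquier and $\operatorname{cont}\lambda=\alpha$. Then*
$$[E_{(r)}S^\lambda]=\langle r\rangle\sum_\xi q^{2(|\lambda(\ell)|-|\xi(\ell)|)}[S^\xi].$$
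*The sum is over all $\xi\sim\lambda$ such that $\lambda(\ell-1)/\xi(\ell-1)$ is a horizontal strip and $\lambda(\ell)/\xi(\ell)$ is a vertical strip, with $r$ nodes in total.*

**Proof.** We use Theorem 2.1(3). Suppose $m$ nodes of residue $i$ are added to a partition. Summing over the possible orders gives a factor $[m]^!_{q^{d_i}}q^{d_iN}$. Each added node contributes to $N$ the number of addable $i$-nodes below it in the larger partition, minus the number of removable $i$-nodes below it in the smaller one. The factorials account for $\langle r\rangle$. So we must find which $\xi$ occur, and the power of $q$ for each.

*The partitions.* Let $\xi$ have content $\alpha-r\delta$. It is Rouquier, so all its addable nodes have residue 0. Suppose we add 0-nodes on the diagonals $2\ell k$ for $k\in K$, where $|K|=r$. Inductively, for $0<i<\ell$ the $2r$ nodes of residue $i$ can only be added on the diagonals $2\ell k\pm i$. This is possible exactly when, for each $k\in K$, the left half of row $k$ is empty and the right half of row $k-1$ is full. The effect is to put a new bead on runner $\ell-1$ in each row $k\in K$, and a new gap on runner $\ell$ in each row $k-1$.

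Now take a maximal interval $\{f,\dots,g\}\subseteq K$. It gives addable $\ell$-nodes in rows $f,\dots,g-1$. It gives one more in row $f-1$ if $\xi$ has a bead there on runner $\ell-1$; we then call it a *left* interval. It gives one more in row $g$ if $\xi$ has a gap there on runner $\ell$; we then call it a *right* interval. There are no other addable $\ell$-nodes.

No interval is both left and right. Otherwise, moving that bead of $\xi$ from row $f-1$ to row $g$ would give a non-Rouquier partition, contradicting Lemma 5.1(1). So to add $r$ nodes of residue $\ell$, every interval must be left or right, and we must add all the available nodes.

Overall, a left interval moves a bead on runner $\ell-1$ from row $f-1$ to row $g$ through gaps of $\xi$. A right interval moves a gap on runner $\ell$ from row $g$ to row $f-1$ through beads of $\xi$. This adds a horizontal strip to $\xi(\ell-1)$ and a vertical strip to $\xi(\ell)$. Conversely, such a pair of strips determines the intervals. Because $\lambda$ is Rouquier, each left interval ends at least two rows before each right interval begins, and so their union is a valid set $K$.

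*The power of $q$.* Let $j_m$ be the number of gaps in row $m$ of $\xi$. Fix $k\in K$, so that $j_{k-1}\le\ell\le j_k$. Put
$$P=|\{m<k:0<j_m<2\ell\}|,\qquad C=|\{m<k:j_m=\ell\}|,\qquad B=|\{m\in K:m<k\}|.$$
The partition $\xi$ has no removable 0-nodes. The number of its addable 0-nodes below diagonal $2\ell k$ is $\sum_{m<k}(n_{2\ell m-1}-n_{2\ell m})=P$. So the 0-node associated with $k$ contributes $2(P-B)$ to the exponent.

For $i>0$, no addable $i$-nodes remain after the $i$-nodes are added. For $0<i<\ell$, the removable $i$-nodes just before this step are those of $\xi$. Taking these residues together, there is one such node in each row with $j_m\notin\{0,\ell,2\ell\}$. So the nodes on diagonals $2\ell k\pm i$ with $0<i<\ell$ contribute $-2(P-C)$.

Associate with $k$ the $\ell$-node added in row $k-1$ if $k$ lies in a left interval, or in row $k$ if it lies in a right interval. The removable $\ell$-nodes below it lie in the rows $m<k$ with $j_m=\ell$ and $m\notin K\cup(K-1)$. Among the rows with $j_m=\ell$, a left interval excludes $f,\dots,g$, and a right interval excludes $f-1,\dots,g-1$. So this node contributes $-2(C-B)$ in the left case, and $-2(C-B-1)$ in the right case.

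The total for $k$ is therefore 0 in a left interval and 2 in a right interval. ∎

Write $c^\pi_{\sigma\tau}$ for a Littlewood–Richardson coefficient and $K_{\pi\nu}$ for a Kostka number. For $\xi\sim\lambda$ define
$$a^\pi_{\lambda\xi}=\sum_{\sigma,\tau}q^{2|\tau|}\,c^\pi_{\sigma\tau}\;c^{\lambda(\ell-1)}_{\xi(\ell-1)\,\sigma}\;c^{\lambda(\ell)}_{\xi(\ell)\,\tau'},\tag{5.1}$$
and set $a^\pi_{\lambda\xi}=0$ otherwise.

**Corollary 5.3.** *Suppose $\alpha$ is Rouquier, $\operatorname{cont}\lambda=\alpha$ and $\nu$ is a composition of $k$. Then*
$$[E_\nu S^\lambda]=\langle\nu\rangle\sum_{\pi\vdash k}\sum_\xi K_{\pi\nu}\,a^\pi_{\lambda\xi}\,[S^\xi].$$

**Proof.** Represent $\xi$ by the product of Schur functions $s_{\xi(\ell-1)}(X)s_{\xi(\ell)'}(Z)$ in two alphabets. By the classical Pieri rule, the coefficients in Proposition 5.2 describe multiplication by $\langle r\rangle h_r(X,q^2Z)$. Now use $h_\nu=\sum_\pi K_{\pi\nu}s_\pi$ and $s_\pi(X,q^2Z)=\sum q^{2|\tau|}c^\pi_{\sigma\tau}s_\sigma(X)s_\tau(Z)$. ∎

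## 6. Simple modules in Rouquier blocks

### 6.1. Positive words

Call a word *positive* if each of its suffixes has content in $\mathbb Z\delta+\sum_{i\ge1}\mathbb N_0\alpha_i$. Suffixes and shuffles of positive words are positive.

**Lemma 6.1.**

1. *If $\alpha$ is Rouquier, then every word of an $R_\alpha$-module is positive.*
2. *If $\mathbf g^\nu$ is a shuffle of positive words, then each of these words has the form $\mathbf g^{\eta}$ for a (possibly empty) composition $\eta$.*
3. *If $\hat{\mathbf j}$ is a shuffle of two positive words, then neither of them ends in $\ell$.*

**Proof.** (1) It suffices to consider Specht modules. Take $\xi\subseteq\lambda$ with $\lambda$ Rouquier, and let $N_b$ be the number of nodes of $\lambda/\xi$ on diagonal $b$. Then $N_b-N_{b+1}$ is the change in the number of beads at position $b$. So $N_b\le N_{b+1}$ if $b$ is a gap of $\lambda$, and $N_b\ge N_{b+1}$ otherwise.

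Fix $0<j<2\ell$, and let $k_0$ be the row of the first gap on runner $j$ of $\lambda$. In a row $k\ge k_0$, runners $0,\dots,j-1$ are empty, so $N_{2\ell k+j}\ge N_{2\ell k}$. In a row $k<k_0$, runners $j,\dots,2\ell-1$ are full, so $N_{2\ell k+j}\ge N_{2\ell(k+1)}$. Hence $\sum_kN_{2\ell k+j}\ge\sum_kN_{2\ell k}$ for every $j$, which gives the result.

(2) Each suffix $\mathbf g^{(\nu_r)}\mathbf g^{(\nu_{r+1})}\cdots$ has content in $\mathbb Z\delta$. By positivity, so does the part of it coming from each word. So each word contributes to $\mathbf g^{(\nu_r)}$ a weakly increasing word with content in $\mathbb Z\delta$, which is empty or equal to some $\mathbf g^{(m)}$.

(3) A suffix of $\hat{\mathbf j}$ beginning with 0 has equally many letters $0$ and $\ell$. By positivity, so does the part of it coming from each word. So the $0$ and the $\ell$ in each segment come from the same word. If one of the words ends in $\ell$, then its suffix starting at the matching 0 contains one 0 and at most one 1. This contradicts positivity. ∎

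### 6.2. Imaginary modules

For $\mu\vdash k$, let $\Delta(\mu)$ and $L(\mu)$ be the Weyl module and the simple module for the Schur algebra $S_{\mathbb F}(k,k)$. Let $m_{\mu\nu}$ be the dimension of the $\nu$-weight space of $L(\mu)$.

We need the following results of Kleshchev and Muth, for a balanced convex preorder.

**Theorem 6.2** ([K, §5], [KM, Theorems 1, 2 and 10]). *There are simple $\mathcal R_{|\mu|\delta}$-modules $L_i(\mu)$, for $1\le i\le\ell$ and all partitions $\mu$, with the following properties.*

1. *Every word of $L_i(\mu)$ is a shuffle of $|\mu|$ words of content $\delta$, each beginning with $0$ and ending with $i$.*
2. *A simple $\mathcal R_{k\delta}$-module whose words are all positive is isomorphic, up to shift, to some $L_1(\mu^1)\circ\dots\circ L_\ell(\mu^\ell)$.*
3. *$\dim_q1_{\mathbf g^\nu}L_\ell(\mu)=\langle\nu\rangle m_{\mu\nu}$.*

We explain how (2) and (3) follow from the cited statements. The products in (2) are the simple *imaginary* modules. Any other simple $\mathcal R_{k\delta}$-module is the head of a standard module whose last factor has content $n\delta-\gamma$, with $\gamma$ a positive root of finite type. Such a module has a word which is not positive.

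Part (3) requires $\mathbf g^{(1)}$ to be an extremal word of $L_\ell((1))$. It is a word of the Specht module $S^{(\ell+1,1^{\ell-1})}$ for $\kappa=0$. All words of that module are positive, since they have content $\delta$ and begin with 0. So by (1) and (2), $\mathbf g^{(1)}$ is a word of $L_\ell((1))$. It is extremal because equal letters in it are consecutive.

**Proposition 6.3.** *Suppose $\alpha$ is Rouquier and $D$ is a simple $R_\alpha$-module. There are $k\ge0$, a partition $\mu\vdash k$ and a simple $R_{\alpha-k\delta}$-module $D'$ such that for every composition $\nu$*
$$[TE_\nu D]=\begin{cases}\langle\nu\rangle\,m_{\mu\nu}\,[TD']&\text{if }|\nu|=k,\\0&\text{otherwise.}\end{cases}$$

**Proof.** Let $k$ be maximal such that $E_\nu D\ne0$ for some composition $\nu$ of $k$. If $k=0$ we take $D'=D$, so assume $k>0$. Let $g=\sum_{|\nu|=k}1_{\mathbf g^\nu}\in\mathcal R_{k\delta}$.

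Choose a simple submodule $D'\boxtimes U$ of the $R_{\alpha-k\delta}\otimes g\mathcal R_{k\delta}g$-module $(1\otimes g)D$. The $R_{\alpha-k\delta}\otimes\mathcal R_{k\delta}$-submodule which it generates has the form $D'\boxtimes N$, with $gN=U$. By Frobenius reciprocity, $D$ is a quotient of $D'\circ N$. Let $L$ be the unique composition factor of $N$ with $gL\ne0$.

The words of $D'$ and $N$ are positive, by Lemma 6.1(1). By the maximality of $k$, no word of $D'$ ends in a non-empty word $\mathbf g^\eta$. So Lemma 6.1(2) gives the following.

> $(*)$ If a shuffle of a word of $D'$ with a word of $N$ ends in $\mathbf g^\nu$, then this whole suffix comes from the word of $N$.

Hence $\dim(1\otimes g)(D'\circ X)=\dim D'\cdot\dim gX$ for every subquotient $X$ of $N$. It follows that $D$ is a composition factor of $D'\circ L$, and that $(1\otimes g)D=D'\boxtimes U$.

Now apply Theorem 6.2(2) to $L$. Some $\mathbf g^\nu$ is a shuffle of words of the modules $L_i(\mu^i)$. These words are positive, so by Lemma 6.1(2) each non-empty one ends in $\ell$. Hence $\mu^i=\varnothing$ for $i<\ell$, and $L$ is a shift of some $L_\ell(\mu)$. The shift is trivial, because the characters of $D$ and $D'$ are invariant under $q\mapsto q^{-1}$. Theorem 6.2(3) now gives the result for $|\nu|=k$. The case $|\nu|>k$ holds by the choice of $k$.

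Finally suppose $|\nu|<k$ and $TE_\nu D\ne0$. Then $D'\circ L$ has a word $\mathbf i\hat{\mathbf j}\mathbf g^\nu$ with $\mathbf i$ of content $\operatorname{cont}\rho$. By $(*)$, the word $\mathbf i\hat{\mathbf j}$ is a shuffle of a word $\mathbf a$ of $D'$ with a word $\mathbf b$ such that $\mathbf b\mathbf g^\nu$ is a word of $L$.

Write $\mathbf b\mathbf g^\nu$ as a shuffle of $k$ words as in Theorem 6.2(1). By Lemma 6.1(2), each of these lies wholly in $\mathbf b$ or wholly in $\mathbf g^\nu$. So $\mathbf b$ is positive and ends in $\ell$. By Lemma 6.1(3), $\mathbf b$ contributes no letters to $\hat{\mathbf j}$. Hence $\mathbf a$ has a prefix of content $\operatorname{cont}\rho-(k-|\nu|)\delta$. But Lemma 3.1 shows that no partition has this content, a contradiction. ∎

### 6.3. Counting simple modules

Let $p(k)$ be the number of partitions of $k$. The next result is a consequence of the well-known conformal embedding of $\mathfrak{gl}_\ell$ in $\mathfrak{sp}_{2\ell}$ at level 1. We include the argument for completeness.

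**Proposition 6.4.** *The number of simple $R_\alpha$-modules is $\sum_{k\ge0}p(k)\,n_k$, where $n_k$ is the number of simple $A_{\beta-k\delta}$-modules.*

**Proof.** We compare weight multiplicities. Let $\mathfrak{gl}_\ell\subset\mathfrak{sp}_{2\ell}$ be the Levi subalgebra with simple roots $\alpha_1,\dots,\alpha_{\ell-1}$. Its affinisation is the sum of a Heisenberg algebra and $\widehat{\mathfrak{sl}}_\ell$, the latter having simple roots $\beta_j$. These roots are short, so $\widehat{\mathfrak{sl}}_\ell$ acts on $V(\Lambda_\kappa)$ at level 2.

Let $V'$ be the sum of the weight spaces of $V(\Lambda_\kappa)$ with weights in $\Lambda_\kappa-\operatorname{cont}\rho+\sum_j\mathbb Z\beta_j$. This is an eigenspace for the centre of $\mathfrak{gl}_\ell$. By Lemma 3.1, its weights have the form $\Lambda_\kappa-\operatorname{cont}\rho-\gamma$ with $\gamma\in\sum_j\mathbb N_0\beta_j$, and the weight space for $\gamma=0$ is one-dimensional. Counting addable $j$-nodes of $\rho$ for $0<j<\ell$, and using the level, shows that this top weight restricts to $\omega$. By unitarity, $V'$ is a direct sum of modules $V^A(\omega-\gamma)\otimes H$, where $\omega-\gamma$ is dominant and $H$ is the Fock module for the Heisenberg algebra.

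The Sugawara central charges for $\mathfrak{sp}_{2\ell}$ and $\mathfrak{gl}_\ell$ agree:
$$\frac{\ell(2\ell+1)}{\ell+2}=\frac{2(\ell^2-1)}{\ell+2}+1.$$
So the coset Virasoro algebra acts unitarily with central charge 0, and hence acts trivially [Kac, Ch. 12]. The two Sugawara operators $L_0$ therefore coincide. This implies that the Casimir operator of $\widehat{\mathfrak{sl}}_\ell$ has the same eigenvalue on the highest-weight vectors of all the summands of $V'$.

If $\hat\rho$ is the Weyl vector of $\widehat{\mathfrak{sl}}_\ell$, the eigenvalues for $\omega$ and $\omega-\gamma$ differ by $(\omega+(\omega-\gamma)+2\hat\rho,\gamma)$. This is positive unless $\gamma=0$. So $V'\cong V^A(\omega)\otimes H$. The weight $-k\delta$ has multiplicity $p(k)$ in $H$, and the result follows. ∎

## 7. Decomposition numbers for RoCK blocks

We can now prove our main theorem. Recall the coefficients $a^\pi_{\lambda\xi}$ from (5.1).

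**Theorem 7.1.** *Suppose $\alpha=\operatorname{cont}\rho+\beta$ is Rouquier, and $\mathbb F$ is any field. The simple $R_\alpha$-modules can be labelled $D(M,\mu)$, where $\mu$ is a partition and $M$ is a simple $A_{\beta-|\mu|\delta}$-module, in such a way that*
$$[S^\lambda:D(M,\mu)]=\sum_{\pi,\xi}a^\pi_{\lambda\xi}\;[\Delta(\pi):L(\mu)]\;[S^{\bar\xi}:M]$$
*for every partition $\lambda$ of content $\alpha$. The sum is over partitions $\pi$ of $|\mu|$ and partitions $\xi$ of content $\alpha-|\mu|\delta$.*

**Proof.** Choose $k,\mu,D'$ for each simple module $D$ as in Proposition 6.3. Let $\mathcal D(M,\mu)$ be the set of simple modules with partition $\mu$ and with $TD'\cong M$. These sets are disjoint.

Fix $k$, a composition $\nu$ of $k$ and a simple $A_{\beta-k\delta}$-module $M$. We compute $[TE_\nu S^\lambda:M]/\langle\nu\rangle$ in two ways. Proposition 6.3 gives
$$\sum_{\mu\vdash k}m_{\mu\nu}\sum_{D\in\mathcal D(M,\mu)}[S^\lambda:D].$$
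Corollary 5.3 and Theorem 4.1 give
$$\sum_{\pi,\xi}K_{\pi\nu}\,a^\pi_{\lambda\xi}\,[S^{\bar\xi}:M].$$
Now $K_{\pi\nu}=\sum_\mu[\Delta(\pi):L(\mu)]\,m_{\mu\nu}$, and the rows of the matrix $(m_{\mu\nu})$ are linearly independent. So $\sum_{D\in\mathcal D(M,\mu)}[S^\lambda:D]$ equals the right-hand side in the theorem.

That right-hand side is non-zero for some $\lambda$. Indeed, choose $\xi$ with $[S^{\bar\xi}:M]\ne0$, and take $\lambda\sim\xi$ with $\lambda(\ell-1)=\xi(\ell-1)+\mu$ and $\lambda(\ell)=\xi(\ell)$. Then the term with $\pi=\mu$ is non-zero, and all terms have non-negative coefficients.

So every set $\mathcal D(M,\mu)$ is non-empty. By Proposition 6.4 there are as many of these sets as there are simple modules. Hence each is a singleton, and together they contain every simple module. ∎

**Example.** Take $\ell=2$, $\kappa=0$ and $\kappa^\pm=\pm3$, so that $\rho=(7,5^2,3^2,1^2)$ and $\omega=2\Lambda^A_1$. Let $\beta=\beta_0+3\beta_1$. Then $\alpha$ is Rouquier. The algebras $A_\beta$ and $A_{\beta-\delta}$ each have one simple module, say $M$ and $M_0$, and the decomposition matrix is as follows.

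| $\lambda$ | $\bar\lambda$ | $D(M,\varnothing)$ | $D(M_0,(1))$ |
|---|---|---|---|
| $(8,5^2,3^2,1^7)$ | $((1),(1^3))$ | $1$ | $\cdot$ |
| $(8,5^2,3^3,2^2)$ | $((1),(3))$ | $q$ | $1$ |
| $(8^2,6,3^2,1^3)$ | $((1^3),(1))$ | $q$ | $q^2$ |
| $(12,5^2,3^2,1^3)$ | $((3),(1))$ | $q^2$ | $\cdot$ |

The column for $D(M,\varnothing)$ is the decomposition matrix of $A_\beta$. The module $D(M_0,(1))$ is killed by $e$.

We end with the case of characteristic zero. Here $[\Delta(\pi):L(\mu)]=\delta_{\pi\mu}$, and the characters of the modules $M$ are known by [BK2]. So Theorem 7.1 determines all the decomposition numbers, and hence all the simple characters.

We realise $V(\Lambda_\kappa)$ in the quantised Fock space spanned by partitions, as in [EM]. Its canonical basis vectors are the bar-invariant vectors in the integral form which equal a single partition plus a $q\mathbb Z[q]$-linear combination of others.

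**Corollary 7.2.** *Suppose $\mathbb F$ has characteristic zero and $\alpha$ is Rouquier. Then the vectors $\sum_\lambda[S^\lambda:D]\,\lambda$, as $D$ runs over the simple $R_\alpha$-modules, form the canonical basis of the weight space $V(\Lambda_\kappa)_{\Lambda_\kappa-\alpha}$.*

**Proof.** These vectors are the classes of the indecomposable projective modules. So they are bar-invariant, and they form a basis for the integral form of the weight space [KK, EM]. Each has a coefficient equal to 1, by cellularity. It therefore suffices to show that each has polynomial coefficients and reduces to a single partition at $q=0$.

Take $D=D(M,\mu)$. By [BK2], the graded Cartan number of $M$ with itself lies in $1+q\mathbb N_0[q]$. By cellularity it equals $\sum_\xi[S^{\bar\xi}:M]^2$. So all the $[S^{\bar\xi}:M]$ are polynomials. Exactly one of them, say for $\xi=\zeta$, has a non-zero constant term, and this term is 1.

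We claim that $\zeta(\ell-1)=\varnothing$. If not, runner $\ell-1$ has a bead directly below a gap. Since $\zeta$ is Rouquier, this bead is immediately preceded by at least $\ell$ gaps in the display for $\zeta^-$. So $\zeta^-$ is not $\ell$-restricted. By [BK2] at level 1, the character of $S^{\zeta^-}$ is then a $q\mathbb Z[q]$-linear combination of characters of Specht modules $S^\eta$ with $\eta$ restricted.

The contribution of the second component to the degree of a node in the first component depends only on the content of the second component at that stage. So the character of $S^{(\zeta^+,\eta)}$ depends linearly on that of $S^\eta$. Hence $[S^{\bar\zeta}:M]$ is a $q\mathbb Z[q]$-linear combination of the polynomials $[S^{(\zeta^+,\eta)}:M]$. This contradicts the choice of $\zeta$, and proves the claim.

Now Theorem 7.1 shows that $[S^\lambda:D]$ is a polynomial whose constant term is that of $a^\mu_{\lambda\zeta}$. This is 1 for the unique $\lambda\sim\zeta$ with $\lambda(\ell-1)=\mu$ and $\lambda(\ell)=\zeta(\ell)$, and 0 for every other $\lambda$. ∎

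Blocks in the same Weyl group orbit are derived equivalent [CR, KK]. So by Lemma 5.1(2), every level-1 block of type $C^{(1)}_\ell$ is derived equivalent to a block covered by Theorem 7.1, and in characteristic zero by Corollary 7.2.
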